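\documentclass[12pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\set}[2]{\{\,#1 \mid #2\,\}}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lm}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\amb}{amb}
\DeclareMathOperator{\Pos}{Pos}

\begin{document}

\title{Boolean Operations Do Not Remove Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Wotschke proved in the 1970s that some context-free languages are not Boolean
combinations of deterministic ones. We settle the corresponding question for
unambiguous languages. We give a linear language such that, whenever it is written
as a Boolean combination of context-free languages, one of the grammars involved has
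exponential ambiguity. A lower bound of $2^{\Omega(n/\log n)}$ holds even for multiple
context-free grammars, and even if the grammars depend on the length $n$ and have
polynomial size. A second linear language separates the Boolean closure of the finitely
ambiguous languages from that of the polynomially ambiguous ones.
\end{abstract}

\sloppy

\section{Introduction}

A context-free language is inherently ambiguous if every grammar for it gives some
string more than one parse tree. In the best known examples, the ambiguity comes from
a single union. Thus $\set{a^i b^j c^h}{i = j \text{ or } j = h}$ is inherently
ambiguous, but one can recognize it by running two unambiguous parsers and combining
their answers. Is this always possible? That is, \emph{is every context-free language
a Boolean combination of unambiguous ones?}

For deterministic languages in place of unambiguous ones, Wotschke~\cite{wotschke}
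showed that the answer is negative. To the best of our knowledge, the unambiguous
case has remained open. It can be seen as the recursion-free case of the question whether all
context-free languages are described by Okhotin's unambiguous Boolean
grammars~\cite{okhotin}.

The usual proofs of inherent ambiguity do not apply to it. Firstly, the
classical arguments~\cite{parikh, ginsburg-ullian, ogden} work with subsets of
$a_1^* \cdots a_h^*$. A context-free language of this form is a Boolean
combination of linear inequalities and congruences on the exponents, and each of those defines a
deterministic language. Secondly, the analytic method of Flajolet~\cite{flajolet}
relies on generating functions being algebraic, and this property is lost under
intersection. Finally, languages of unbounded~\cite{crestin} and even
exponential~\cite{naji, wich} inherent ambiguity are known, but the proofs use the
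fact that the grammar generates nothing outside the language. A component of a Boolean
combination is under no such obligation. Its complement does not even have to be
context-free~\cite{hibbard-ullian}.

Our main result is Theorem~\ref{main}. It bounds from below the ambiguity of any
$k$ grammars that together distinguish two explicit finite sets of strings. It implies
that there is a linear language $L$ for which every representation as a Boolean
combination of context-free languages involves a grammar of ambiguity $2^{\Omega(n)}$
(Corollary~\ref{exponential}). This answers the question, and the order of the exponent
is optimal, since every grammar in Chomsky normal form has ambiguity $2^{O(n)}$.

The proof uses no pumping. For this reason it also covers multiple context-free grammars,
grammars that vary with $n$, and combinations of $n^{\Omega(1)}$ grammars
(Theorem~\ref{quantitative}). It further gives a linear language of polynomial
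ambiguity that is not a Boolean combination of finitely ambiguous languages
(Theorem~\ref{oneblock}).

Several ingredients are borrowed. Exchanging parts of parse trees between strings of equal
length goes back to the interchange lemma of Ogden, Ross and
Winklmann~\cite{interchange}. Mengel and Vinall-Smeeth~\cite{mengel} used rectangles
and discrepancy to bound the size of a single unambiguous grammar for a finite
language. Hiding each bit behind an inner product, so that a large rectangle can fix
only a few bits, is the lifting technique of G\"o\"os et al.~\cite{lifting}.
Enlarging the set of accepting components step by step is a standard way to handle
Boolean combinations in communication complexity; compare~\cite{impagliazzo-williams}.
The new work lies in making these ideas apply to several parse trees at once. These
trees divide a string in unrelated ways, which depend on the string, so there is no
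fixed partition of the input between two players.

\section{Basics}

Logarithms are binary, and $[m] = \{1, \ldots, m\}$.

By a \emph{grammar} we mean a multiple context-free grammar~\cite{mcfg} with
non-deleting rules. Each nonterminal has a fixed arity and derives tuples of strings of
that arity. The initial symbol has arity one. A rule takes tuples derived by zero or more
nonterminals and builds a new tuple by concatenating their components and
terminal symbols, using every component exactly once. Context-free grammars are the case
when all arities equal one, and the reader may keep only this case in mind.

In a parse tree, every occurrence of a terminal is a separate leaf. If all arities
are at most $f$ and every rule gives a node at most $\rho$ children, we say that the grammar has
\emph{width} at most $f(\rho + 1)$. For a node $v$, let $\Pos(v)$ be the set of
positions of the string derived from $v$. It is a union of at most $f$ intervals, one
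for each component. The \emph{label} of $v$ consists of its symbol and the endpoints of its
components. An empty component also has a definite place in the string, which the label records.

Let $\amb_G(n)$ be the largest number of parse trees that a string of length at most
$n$ has in $G$, possibly infinite. A grammar is unambiguous, finitely ambiguous or
polynomially ambiguous if this function is bounded by one, by a constant or by a
polynomial, respectively.

\begin{defn}
The \emph{type} of a string $x$ with respect to grammars $G_1, \ldots, G_k$ is the set
$\set{j}{x \in L(G_j)}$. A \emph{Boolean combination} of $G_1, \ldots, G_k$ is a
language in which membership depends only on the type.
\end{defn}

Let us define the two languages. An \emph{entry} of a string
$U \in \{0, 1, c\}^*$ is a string $u \in \{0, 1\}^*$ such that $cuc$ is a substring
of $U$. A pair $(U, V)$ is \emph{good} if $U$ has an entry $u_1 \ldots u_h$ and $V$ has
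an entry $v_h \ldots v_1$ of the same length, such that $u_1 v_1 + \ldots + u_h v_h$ is odd.

\begin{defn}
The language $L$ consists of all strings
\[
U_1 \# U_2 \# \ldots \# U_m \,\$\, V_m \# \ldots \# V_2 \# V_1,
\]
where $m \geqslant 1$ and all pairs $(U_i, V_i)$ are good. The language $L_1$ consists
of those with $m = 1$.
\end{defn}

\begin{ex}\label{grammar}
The following linear grammar describes $L$. Here $a$ ranges over $\{0, 1, c\}$, and
$e, x, y$ range over $\{0, 1\}$.
\begin{align*}
S &\to aS \mid S' & S' &\to S'a \mid c P_0 c \\
P_e &\to x P_{(e + xy) \bmod 2}\, y & P_1 &\to c T c \\
T &\to aT \mid T' & T' &\to T'a \mid \# S \# \mid \$
\end{align*}
Without the rule $T' \to \# S \#$, it describes $L_1$. A parse tree is then determined
by the positions of the two chosen entries, so the ambiguity is at most $n^2$.
\end{ex}

Apart from elementary properties of entropy, we use two known results. Let
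$\langle u, v \rangle$ denote the inner product modulo two.

\begin{oldtheorem}[Lindsey's lemma, see~\cite{chor-goldreich}]\label{lindsey}
For all $P, Q \subseteq \{0, 1\}^w$,
\[
\Bigl| \sum_{u \in P,\, v \in Q} (-1)^{\langle u, v \rangle} \Bigr|
\leqslant \sqrt{2^w \, |P| \, |Q|}.
\]
\end{oldtheorem}

\begin{oldtheorem}[Wich~\cite{wich}]\label{gap}
The ambiguity of a cycle-free context-free grammar is either bounded by a polynomial
or is $2^{\Theta(n)}$.
\end{oldtheorem}

\section{Sketches of Parse Trees}

Fix a grammar of width at most $d$ with at most $s$ nonterminals, a length $N \geqslant 2$, and
a partition of $[N]$ into $t$ intervals, called \emph{windows}. We will record a small
amount of information about a parse tree. Once it is known, the remaining conditions on the
string involve only a few windows each.

Mark the first and the last position of every window. For a node $v$ of a parse tree
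of a string of length $N$, let $M(v)$ be the set of marked positions in $\Pos(v)$.

\begin{defn}
A node $v$ is \emph{principal} if it is the root, or if $M(v)$ is non-empty and differs
from $M(v')$, where $v'$ is the parent of $v$. Removing the edges above the principal
nodes splits the tree into \emph{pieces}. The positions of the terminal leaves of a
piece form its \emph{region}. The \emph{sketch} of the tree is the set of labels of its
principal nodes. A string \emph{admits} a sketch if it has a parse tree with that sketch.
\end{defn}

\begin{lm}\label{sketch}
Sketches have the following properties.
\begin{enumerate}
\item A sketch determines its regions. There are at most $4t$ of them, and each
meets at most $d$ windows.
\item There are at most $(Ns)^{O(t)}$ sketches, with a constant depending only on $d$.
\item If $x$ and $x'$ admit a sketch $\sigma$, then so does the string that agrees
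with $x'$ on one region of $\sigma$ and with $x$ elsewhere.
\item If some adjacent windows are merged, then every old region of a tree is
contained in a new region of the same tree.
\end{enumerate}
\end{lm}

\begin{proof}
For principal nodes $v$, the sets $M(v)$ are distinct and non-empty, and any two of them are
nested or disjoint. There are at most $2t$ marked positions, and hence at most $4t$
principal nodes. There are $(Ns)^{O(1)}$ possible labels over our fixed alphabet, which proves the second
claim. The labels determine the sets $M(v)$, their nesting, and therefore the regions.

Consider a piece with the top node $v$. Its nodes with non-empty $M(\cdot)$ all have
the same set $M(v)$ and form a path. The principal nodes attached below the piece are
children of the last node of this path. So the region is obtained from $\Pos(v)$ by
removing at most $\rho f$ intervals, and is a union of at most
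$f(\rho + 1) \leqslant d$ intervals. It contains at most one marked position: if the
piece has a marked leaf, then $M(v)$ consists of that position alone. An interval meeting two
windows contains two marked positions. This proves the first claim.

For the third claim, take parse trees of $x$ and $x'$ with the sketch $\sigma$, and
replace a piece of the first tree with the corresponding piece of the second. The
symbols at the top of the piece and at the nodes attached below it agree, so the result
is a parse tree. The endpoints of their components agree as well, so every node
occupies the same positions as in the tree it came from. Hence the new tree derives the
required string and has the sketch $\sigma$.

Finally, merging windows only removes marks. A node that is principal afterwards was principal before,
which proves the last claim.
\end{proof}

By the third claim, admitting $\sigma$ is a conjunction of conditions, one for each
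region, and each condition depends only on the letters in its region. We will also use the obvious
fact that a string with at most $A$ parse trees admits at most $A$ sketches.

\section{Test Strings}\label{section_test}

In this section and the next one, $G_1, \ldots, G_k$ are grammars of width at most $d$
with at most $s$ nonterminals each. Constants in $O(\cdot)$ depend only on $d$. The
integer $C$ also depends only on $d$, and is chosen large compared with all those constants.
We fix positive integers $m, q, w, n$ and put $r = q^2$, $\ell = \log(ns)$ and
$\kappa = 20d^2$. We assume that
\begin{equation}\label{parameters}
q \geqslant Ck, \qquad w \geqslant C k^2 r^2 \ell, \qquad n \geqslant 4mrw.
\end{equation}

\subsection{Blocks and Cells}

A test string encodes $m$ \emph{blocks}. Each block is a $q \times q$ array of
\emph{cells}, numbered from $1$ to $r$. The \emph{content} of a cell is an arbitrary
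pair $(u, v) \in \{0, 1\}^w \times \{0, 1\}^w$, and its \emph{value} is
$\langle u, v \rangle$. A cell of value one is called a \emph{witness}.

The \emph{test string} is $U_1 \# \ldots \# U_m \$ V_m \# \ldots \# V_1$, where $U_i$ and $V_i$ encode block $i$ as follows.
Both start with $c$. The cell number $g$ with the content $(u, v)$
contributes $0^g u c$ to $U_i$ and $v^R 0^g c$ to $V_i$, where $v^R$ is the reversal of $v$. The cells
are listed \emph{row by row} in $U_i$ and \emph{column by column} in $V_i$.

All test strings have the same length, which is at most $4mrw \leqslant n$. Different cells
of a block give entries of different lengths. Therefore, a test string is in $L$ if
and only if every block has a witness.

\begin{defn}
Let $X$ be the set of test strings with exactly one witness in every block. Let $Y$
be the set of test strings in which one block has no witnesses and every other block has
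exactly one.
\end{defn}

Thus $X \subseteq L$ and $Y \cap L = \varnothing$. The number of contents of value $e$ is
$\nu_e = 2^{2w-1} + (-1)^e 2^{w-1}$, so
$4^w/4 \leqslant \nu_1 \leqslant \nu_0 \leqslant 2\nu_1$. We have
$|X| = (r \nu_1 \nu_0^{r-1})^m$ and $|Y| = |X| \, m \nu_0 / (r \nu_1)$, whence
\begin{equation}\label{sizes}
\frac{m}{r} |X| \leqslant |Y| \leqslant \frac{2m}{r} |X|.
\end{equation}

Let $B$ be a set of $b \geqslant 1$ blocks. A \emph{$B$-slice} is a set of
test strings obtained by fixing all contents outside $B$. It has $4^{wrb}$ elements.
Every cell in $B$ gives two windows, namely its contributions to $U_i$ and $V_i$; the
initial letter $c$ of each of these strings is attached to the window after it. The maximal
remaining intervals are taken as windows too. This makes at most
$2rb + 2b + 1 \leqslant 5rb$ windows. A sketch with respect to them is called a
\emph{$B$-sketch}. By Lemma~\ref{sketch}, each grammar has $2^{O(rb\ell)}$ such sketches.

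A $B$-sketch \emph{joins} a cell in $B$ if some region meets both windows of that cell.
By the last claim of Lemma~\ref{sketch}, if the $B$-sketch of a tree joins a cell in
$B' \subseteq B$, then so does its $B'$-sketch.

\begin{lm}\label{joined}
A $B$-sketch joins at most $\kappa q$ cells of each block.
\end{lm}

\begin{proof}
Take a tree with this sketch and a block $i \in B$. Merge the windows of each row in
$U_i$, and those of each column in $V_i$. Merge all other windows into at most three
intervals. There remain at most $5q$ windows, and hence at most $20q$ regions. If a cell was
joined, then some new region meets both its row and its column. A row and a column
determine the cell, so each new region accounts for at most $d^2$ cells.
\end{proof}

\subsection{Changing the Value of a Cell}

Let $\Omega$ be a $B$-slice. Fix a tuple of $B$-sketches, at most one for each grammar,
and let $S$ be the set of strings in $\Omega$ that admit all of them. For $x \in S$
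and a cell $g$ in $B$, let $R(x, g)$ be the set of contents that can be put into the
cell $g$ of $x$ without leaving $S$.

\begin{defn}
With respect to the given tuple, a cell $g$ is \emph{thin} in $x$ if
$|R(x, g)| < 2^{3w/2}$. It is \emph{free} in $x$ if it is not thin and no sketch of the tuple joins it.
\end{defn}

\begin{lm}\label{balanced}
Let $g$ be free in $x$, and let $R_e$ be the set of contents of value $e$ in $R(x, g)$.
Then $|R_e| \geqslant (1 - 1/q) |R_{1-e}|$ for $e = 0, 1$.
\end{lm}

\begin{proof}
The condition imposed by each region depends on at most one half of the content of
$g$. Hence $R(x, g)$ has the form $P \times Q$. By Theorem~\ref{lindsey}, the numbers
$|R_0|$ and $|R_1|$ differ by at most $2^{-w/4} |R(x, g)|$. So their ratio is at least
$1 - 2 \cdot 2^{-w/4} \geqslant 1 - 1/q$.
\end{proof}

The next lemma shows that thin cells are rare, unless the distribution of $x$ is very concentrated.

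\begin{lm}\label{thin}
Let $x$ be a random element of $S$ that takes each value with probability at most
$2^{\Delta} / |\Omega|$. For every integer $D \geqslant 1$, the expected number of
cells thin in $x$ is at most
\[
\frac{2 \kappa k r b}{D} + \frac{2 D \Delta}{w}.
\]
In particular, this expectation is
\begin{enumerate}
\item at most $b/8$, if $\Delta = O(krb\ell)$;
\item at most $r/4$, if $b = 1$ and $\Delta = O(kw + kr\ell)$.
\end{enumerate}
\end{lm}

\begin{proof}
Call two cells in $B$ adjacent if a region of one of the sketches meets a window of
each. Every sketch has at most $20rb$ regions, so this graph has at most $\kappa k r b$
edges. At most $2\kappa k r b / D$ cells have degree $D$ or more. The other cells can
be greedily divided into $D$ independent sets.

Let $I$ be one of these sets. The condition imposed by each region involves at most one cell of $I$. So,
once the contents outside $I$ are fixed, the sets $R(x, g)$ for $g \in I$ are
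determined, and the contents in $I$ lie in their product. For the entropy of $x$, this gives
\[
2wrb - \Delta \leqslant H(x) \leqslant
2w(rb - |I|) + \sum_{g \in I} \mathbb{E} \log |R(x, g)|.
\]
Each logarithm is at most $2w$, and is less than $3w/2$ when $g$ is thin. Hence the
expected number of thin cells in $I$ is at most $2\Delta / w$. The general bound follows.

In the first special case, take $D = 32 \kappa k r$. The bound becomes
$b/16 + O(k^2 r^2 b \ell / w)$. In the second, take $D = 16 \kappa k$, which gives
$r/8 + O(k^2 + k^2 r \ell / w)$. Both claims now follow from~\eqref{parameters}.
\end{proof}

From now on, let $A \geqslant 1$ be a number such that every test string has at most
$A$ parse trees in each $G_j$. Put $\Lambda = \min(A^k, 4^w)$. For
$\tau \subseteq [k]$, let $K_\tau$ be the set of test strings that lie in $L(G_j)$ for
all $j \in \tau$. A \emph{$\tau$-tuple} consists of one sketch of $G_j$ for each
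$j \in \tau$.

\begin{lm}\label{flip}
Fix $\tau \subseteq [k]$ and $e \in \{0, 1\}$. For each cell $g$, fix a set $B_g$ of
blocks containing the block of $g$. Let $P$ be a set of pairs $(x, g)$ such that $g$ has value
$e$ in $x$ and is free in $x$ for some $\tau$-tuple of $B_g$-sketches admitted by $x$.
Let $P'$ be the set of pairs $(x', g)$ with $x' \in K_\tau$ that are obtained from pairs
$(x, g) \in P$ by giving $g$ a content of value $1 - e$. Then
$|P'| \geqslant |P| / (2\Lambda)$.
\end{lm}

\begin{proof}
Choose a suitable tuple for every pair in $P$. Group the pairs according to $g$, the
tuple, and the contents of all other cells. The pairs of one group share the set
$R(x, g)$ and correspond to distinct elements of $R_e$. By Lemma~\ref{balanced}, they can
be mapped into $R_{1-e}$ with at most two preimages for each element. This defines a map
$P \to P'$.

A pair $(x', g)$ has preimages in at most $A^k$ groups, because $x'$ admits at most
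$A^k$ tuples. It also has at most $4^w$ preimages altogether, because they differ only
in the content of $g$.
\end{proof}

\subsection{A Grammar That Joins the Witnesses}

The next lemma is the source of ambiguity. Suppose that a grammar often joins the
witnesses of many blocks. Its sketch is nearly blind to the cells it does not join,
so more witnesses can be added there. The resulting strings are reached from many
different sketches.

For a $B$-slice $\Omega$, let $X_\Omega$ be the set of its strings with exactly one
witness in each block of $B$.

\begin{lm}\label{ambiguous}
Let $|B| = b$, let $\Omega$ be a $B$-slice, and let $\gamma \geqslant 2^{-krb\ell}$.
Suppose that, for some $j$, at least $\gamma |X_\Omega|$ strings of $X_\Omega$ admit a $B$-sketch of
$G_j$ that joins all their witnesses in $B$. Then
\[
A \geqslant \frac{\gamma}{2} \Bigl( \frac{q}{4^{\kappa + 3}} \Bigr)^b.
\]
\end{lm}

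\begin{proof}
Put $p = 1/q$. Define a probability measure $\omega$ on $\Omega$ by filling the cells of
$B$ independently. A content of value one has probability $p / \nu_1$, and a content of
value zero has probability $(1 - p) / \nu_0$. Every string has measure at most
$4^{rb} / |\Omega|$. All strings of $X_\Omega$ have the same measure, and
\begin{equation}\label{weight}
\omega(X_\Omega) = \bigl( r p (1-p)^{r-1} \bigr)^b
\geqslant q^b (1-p)^{rb} \geqslant 4^{-qb}.
\end{equation}

For each string in the hypothesis, choose a suitable sketch $\sigma$, and let $z$ be
the vector of values of its cells in $B$. Divide these strings into classes according
to the pair $(\sigma, z)$. There are $2^{O(rb\ell)}$ classes. Discard those whose measure is less than
half of the average. The remaining classes have total measure at least
$\gamma \omega(X_\Omega) / 2$, and each has measure at least $2^{-O(krb\ell)}$.

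Fix a remaining class $T$, with its pair $(\sigma, z)$. Let $J$ be the set of cells joined by
$\sigma$. Then $|J| \leqslant \kappa q b$ by Lemma~\ref{joined}, and $z$ vanishes outside $J$.
For a set of cells $F \supseteq J$ in $B$, let $S_F$ be the set of strings in $\Omega$ that
admit $\sigma$ and whose values agree with $z$ on $F$. Start with $F$ consisting of
all $rb$ cells, so that $T \subseteq S_F$. We will remove cells from $F$ one at a time.

Suppose that $|F \setminus J| \geqslant qb$. As $\omega(S_F) \geqslant \omega(T)$, the
measure $\omega$ conditioned on $S_F$ satisfies the first case of Lemma~\ref{thin}, for the tuple
consisting of $\sigma$ alone.
So some cell $g \in F \setminus J$ is thin with probability at most $p$, and is free
otherwise. Group the strings of $S_{F \setminus \{g\}}$ by the contents of the cells other
than $g$. In a group where $g$ is free, Lemma~\ref{balanced} shows that the ratio of the
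measure of the strings with value one in $g$ to the measure of those with value zero is
\[
\frac{|R_1| \, p / \nu_1}{|R_0| \, (1-p) / \nu_0} \geqslant p.
\]
Consequently,
\[
\frac{\omega(S_{F \setminus \{g\}})}{\omega(S_F)}
\geqslant 1 + p(1-p) \geqslant \frac{1 - 2/r}{1 - p} \geqslant 1.
\]

This step can be made at least $(r - (\kappa + 1) q) b$ times. Since
$(1 - 2/r)^r \geqslant 1/16$ and $(1 - p)^q \geqslant 1/4$, we obtain
\begin{equation}\label{growth}
\omega(S_J) \geqslant \omega(T) \, (1-p)^{-rb} \, 4^{-(\kappa + 3) b}.
\end{equation}

Two classes with the same sketch have vectors $z$ that differ on $J$, so their sets $S_J$
are disjoint. Each string admits at most $A$ sketches of $G_j$. Hence the sum of
$\omega(S_J)$ over the remaining classes is at most $A$. It remains to
sum~\eqref{growth} over these classes and to apply~\eqref{weight}.
\end{proof}

\section{Boolean Combinations}

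\subsection{Main Result}

We keep the notation of Section~\ref{section_test}.

\begin{thm}\label{main}
Assume~\eqref{parameters}, and put $b = \lceil m / (2k) \rceil$. If a Boolean
combination of $G_1, \ldots, G_k$ contains $X$ and is disjoint from $Y$, then
\begin{equation}\label{bound}
(128 k \Lambda)^{2k+2} \, A \geqslant \Bigl( \frac{q}{Ck} \Bigr)^b.
\end{equation}
\end{thm}

For the rest of this subsection, suppose that~\eqref{bound} fails. We will show that a set
$K_\tau$ containing a noticeable part of one of the sets $X$ and $Y$ also contains a
noticeable part of the other. Write
\[
\alpha(\tau) = \frac{|K_\tau \cap X|}{|X|}, \quad
\beta(\tau) = \frac{|K_\tau \cap Y|}{|Y|}, \quad
\theta = \frac{1}{128 k \Lambda}, \quad \delta_0 = \theta^{2k+1}.
\]
The failure of~\eqref{bound} implies $A < q^b$. So $\log \Lambda$ is at most $2w$ and
also at most $kb\ell$, which gives
\begin{equation}\label{delta}
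\log(1/\delta_0) \leqslant 9kw
\qquad \text{and} \qquad
\log(1/\delta_0) \leqslant 27 k^2 b \ell.
\end{equation}

\begin{lm}\label{destroy}
If $\alpha(\tau) \geqslant \delta \geqslant \delta_0$, then
$\beta(\tau) \geqslant \delta / (128 \Lambda)$.
\end{lm}

\begin{proof}
For each $x \in K_\tau \cap X$, choose a $\tau$-tuple of $[m]$-sketches that it admits, and divide
the strings into classes according to the tuple. There are $2^{O(krm\ell)}$ classes.
Discard those of less than half the average size. At least $\delta |X| / 2$ strings
remain. By~\eqref{delta} and the inequality $|X| \geqslant 4^{(w-1)rm}$, each remaining class
contains at least a $2^{-O(krm\ell)}$ fraction of all test strings.

Apply the first case of Lemma~\ref{thin} to the uniform distribution on each remaining class. The
average number of thin cells is at most $m/8$. By Markov's inequality, at least
$\delta |X| / 4$ strings have at most $m/4$ thin cells. Each of them has $m$ witnesses,
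so either at least $m/4$ of its witnesses are free, or more than $m/2$ are joined by
sketches of its tuple. One of these alternatives holds for at least $\delta |X| / 8$ strings.

Suppose it is the second one. For each such string, a single sketch joins at least
$b$ witnesses. There are at most $k \binom{m}{b} \leqslant k (6k)^b$ ways to choose a
grammar and a set $B$ of $b$ blocks. Take the most frequent choice, pass from $[m]$-sketches to
$B$-sketches, and average over the $B$-slices that meet $X$. Some slice
satisfies the hypothesis of Lemma~\ref{ambiguous} with
\[
\gamma = \frac{\delta}{8k (6k)^b}.
\]
Indeed, $\log(1/\gamma) \leqslant 35 k^2 b \ell \leqslant krb\ell$ by~\eqref{delta}.
Since $C \geqslant 6 \cdot 4^{\kappa + 3}$, that lemma gives
$A \geqslant \frac{\delta_0}{16k} \bigl( \frac{q}{Ck} \bigr)^b$. This
implies~\eqref{bound}, contrary to our assumption.

So the first alternative holds, and there are at least $\delta m |X| / 32$ pairs
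$(x, g)$ in which $g$ is a free witness of $x \in K_\tau \cap X$. By Lemma~\ref{flip}, with
$B_g = [m]$, there are at least $\delta m |X| / (64 \Lambda)$ pairs $(x', g)$ such that
$x' \in K_\tau \cap Y$ and $g$ lies in the block of $x'$ that has no witnesses. Each
$x'$ occurs in at most $r$ pairs. The claim follows from~\eqref{sizes}.
\end{proof}

In the opposite direction, one particular block has to be changed. We therefore use
sketches that describe only this block.

\begin{lm}\label{repair}
If $\beta(\tau) \geqslant \delta \geqslant \delta_0$, then
$\alpha(\tau) \geqslant \delta / (8 \Lambda)$.
\end{lm}

\begin{proof}
Divide $Y$ into parts according to the block $i$ without witnesses and the contents of
the other blocks. Every part lies in an $\{i\}$-slice and has
$\nu_0^r \geqslant 4^{(w-1)r}$ elements. For each string of $K_\tau$ in such a part, choose
a $\tau$-tuple of $\{i\}$-sketches that it admits. This divides the strings of $K_\tau$ in the
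part into at most $Q = 2^{O(kr\ell)}$ classes. Discard the classes with fewer than
$\delta \nu_0^r / (2Q)$ elements. In total, at most $\delta |Y| / 2$ strings are
discarded, so at least $\delta |Y| / 2$ remain.

By~\eqref{delta}, the uniform distribution on a remaining class satisfies
Lemma~\ref{thin} with $\Delta = O(kw + kr\ell)$. Thus, on average, at most $r/4$ cells of
block $i$ are thin. By Lemma~\ref{joined}, at most $k \kappa q \leqslant r/4$ of its
cells are joined. So, on average, at least $r/2$ are free.

In view of~\eqref{sizes}, we have at least $\delta r |Y| / 4 \geqslant \delta m |X| / 4$ pairs
$(x, g)$ in which $g$ is a free cell of the block without witnesses. Apply
Lemma~\ref{flip}, with $B_g$ consisting of the block of $g$. It gives at least
$\delta m |X| / (8 \Lambda)$ pairs $(x', g)$, where $x' \in K_\tau \cap X$ and $g$ is a
witness of $x'$. Each $x'$ occurs in at most $m$ pairs.
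\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose a set $\tau \subseteq [k]$ of the largest size such that
$\alpha(\tau) \geqslant \theta^{2|\tau|}$. It exists, because
$\alpha(\varnothing) = 1$. Put $\delta = \theta^{2|\tau|}$, so that $\delta \geqslant \delta_0$.

Suppose that the Boolean combination rejects the type $\tau$. All strings of
$K_\tau \cap X$ are accepted, so their types strictly contain $\tau$. Then
$\alpha(\tau \cup \{j\}) \geqslant \delta / k \geqslant \theta^2 \delta$ for some
$j \notin \tau$, contrary to the choice of $\tau$.

Suppose that it accepts the type $\tau$. By Lemma~\ref{destroy},
$\beta(\tau) \geqslant \delta / (128 \Lambda)$. All strings of $K_\tau \cap Y$ are
rejected, so their types strictly contain $\tau$. Then
$\beta(\tau \cup \{j\}) \geqslant \theta \delta \geqslant \delta_0$ for some
$j \notin \tau$. Lemma~\ref{repair} gives
$\alpha(\tau \cup \{j\}) \geqslant \theta^2 \delta$, which is again a contradiction.
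\end{proof}

\subsection{Using Theorem~\ref{main}}

It remains to choose the parameters. First, we take many small blocks.

\begin{thm}\label{quantitative}
For every $d$ there is $\varepsilon > 0$ with the following property. Let
$G_1, \ldots, G_k$ be grammars of width at most $d$ with at most $s$ nonterminals each.
Let $n \geqslant 2$ satisfy $k^{16} \log^2(ns) \leqslant \varepsilon n$. If a Boolean
combination of these grammars agrees with $L$ on all strings of length at most $n$, then
\[
\max_j \amb_{G_j}(n) \geqslant 2^{\varepsilon n / (k^9 \log(ns))}.
\]
\end{thm}

\begin{proof}
Let $A$ be the left-hand side; we may assume that it is finite. Take $q = 4Ck$,
$w = \lceil C k^2 r^2 \ell \rceil$ and $m = \lfloor n / (4rw) \rfloor$. Up to factors depending only on $d$, the number $r$
is $k^2$, the number $w$ is $k^6 \ell$, and $b = \lceil m / (2k) \rceil$ is
$n / (k^9 \ell)$. If $\varepsilon$ is small enough, then $m \geqslant 1$ and $b \geqslant 12kw$.
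The grammars distinguish $X$ from $Y$, so $A \geqslant 1$. Since
$\Lambda \leqslant 4^w$, we have
$(128 k \Lambda)^{2k+2} \leqslant 2^{12kw} \leqslant 2^b$. The right-hand side
of~\eqref{bound} equals $4^b$. Hence $A \geqslant 2^b$.
\end{proof}

\begin{cor}\label{exponential}
If $L$ is a Boolean combination of context-free grammars $G_1, \ldots, G_k$, then
$\amb_{G_j}(n) \geqslant 2^{\Omega(n)}$ for some $j$. In particular, the linear language
$L$ is not a Boolean combination of unambiguous context-free languages.
\end{cor}

\begin{proof}
By Theorem~\ref{quantitative}, some $G_j$ is not polynomially ambiguous. Remove its
useless symbols. If it then has a cycle, some string has infinitely many parse
trees. Otherwise, Theorem~\ref{gap} applies.
\end{proof}

\begin{cor}
The set of strings in $L$ of length at most $n$ has a linear grammar of size $O(n)$.
For fixed $k$, every Boolean combination of $k$ unambiguous context-free grammars that
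describes this set involves a grammar of size $2^{\Omega(\sqrt{n})}$.
\end{cor}

\begin{proof}
For the first claim, add a length counter to the nonterminals in Example~\ref{grammar}.
For the second, split long rules so that every right-hand side has at most two symbols. This preserves
unambiguity, gives width at most three, and increases the size by a constant factor.
The conclusion of Theorem~\ref{quantitative} is false for unambiguous grammars, so
$k^{16} \log^2(ns) > \varepsilon n$.
\end{proof}

Next, we take a single large block.

\begin{thm}\label{oneblock}
If $L_1$ is a Boolean combination of grammars $G_1, \ldots, G_k$, then there is
$\varepsilon > 0$ such that $\max_j \amb_{G_j}(n) \geqslant n^{\varepsilon}$ for all
large $n$.
\end{thm}

\begin{proof}
Let $A$ be this maximum, assumed finite. Take $m = 1$, $q = \lfloor n^{1/7} \rfloor$ and
$w = \lceil C k^2 r^2 \ell \rceil$. The grammars are fixed, so $4rw$ is of order
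$n^{6/7} \log n$, and~\eqref{parameters} holds for large $n$. Here
$X \subseteq L_1$, $Y \cap L_1 = \varnothing$ and $b = 1$. Since
$\Lambda \leqslant A^k$, Theorem~\ref{main} gives
$A^{k(2k+2) + 1} \geqslant q / \bigl( Ck (128k)^{2k+2} \bigr)$.
\end{proof}

\begin{cor}
The Boolean closures of the finitely ambiguous, the polynomially ambiguous and all
context-free languages form a strictly increasing chain. The same holds for multiple
context-free languages.
\end{cor}

\begin{proof}
In both cases, $L_1$ separates the first two classes, by Example~\ref{grammar} and
Theorem~\ref{oneblock}. The language $L$ separates the last two, by
Theorem~\ref{quantitative}.
\end{proof}

\section{Conclusion}

The language $L$ asks for one witness in each of many blocks. A parse tree can inspect
only a few cells of each block, so it cannot make sure that the witness it has found is
a canonical one. Our results show that Boolean operations do not make up for this.

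\paragraph{Related work}
Nondeterminism with few witnesses was studied for communication protocols by Karchmer et
al.~\cite{few-witnesses}, and Hromkovi\v{c} et al.~\cite{hromkovic} used communication
complexity to bound the ambiguity of finite automata. In those models, one may cut the
input at a fixed place. For grammars, Lemmata~\ref{joined} and~\ref{thin} serve as a
substitute for such a cut.

\paragraph{Future research}
We have not settled whether every context-free language has an unambiguous Boolean
grammar, where Boolean operations may be used recursively. Our examples cannot do this,
because all linear languages have such grammars~\cite{okhotin}. We also do not know
whether the factor $\log n$ in Theorem~\ref{quantitative} can be removed for fixed
multiple context-free grammars, or whether the exponent in Theorem~\ref{oneblock} can be
made independent of the number of grammars.

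\end{document}
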